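\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oD}{\overline{\mathcal{D}}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{EX}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Reflexive Truncations and the Cotilting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an adjoint pair of contravariant functors between abelian categories,
Mantese and Tonolo characterized reflexivity in the derived category by a
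Cotilting Theorem. We give one short proof of their results in cohomological
dimension one and in arbitrary finite dimension. Dualizing the truncations of
the derived dual of an object gives the required filtration, and one
commutative square shows that these truncations are reflexive. Neither
spectral sequences nor projective objects are needed.
\end{abstract}

\maketitle

\section*{Introduction}

The Cotilting Theorem of Colby and Fuller \cite[Ch.~5]{CbF} splits a module
into two pieces, one governed by a $\Hom$ duality and the other by an $\Ext^1$
duality. In higher dimension there is a duality in each degree, as in
Miyashita \cite{M}, and the two pieces become the factors of a filtration, as
in Tonolo \cite{T1}. Mantese and Tonolo \cite{MT} explained these facts for an
adjoint pair $(\Phi,\Psi)$ of contravariant functors between abelian
categories. The relevant objects are the \emph{$\D$-reflexive} ones, at which
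the unit of the derived adjunction $(\R\Phi,\R\Psi)$ is invertible.

Their characterization of these objects has three forms, with three proofs.
When both functors have cohomological dimension at most one
\cite[Theorem~4.3]{MT}, it rests on a previous theorem, that a complex is
$\D$-reflexive exactly when its cohomologies are. When only $\Psi$ is so
restricted \cite[Theorem~5.2]{MT}, the proof also uses enough projectives and
the two spectral sequences of a Cartan--Eilenberg resolution. In arbitrary
finite dimension, under two orthogonality conditions \cite[Theorem~5.4]{MT},
the spectral sequences are combined with a second criterion for complexes
\cite[Lemma~3.8]{MT}. The later papers \cite{MT1, MM} build on \cite{MT}, and
we know of no other proof in this generality.

Our purpose is to obtain all three forms from one direct argument. Let $A$ be
$\D$-reflexive and $X=\R\Phi A$. Under the first orthogonality condition the
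complexes $\R\Psi(\sigma_{\geq j}X)$ are subobjects of $A$, and they are the
filtration we are looking for. The same subobjects measure the failure of the
opposite truncations $\sigma_{\leq j}X$ to be $\D$-reflexive, so the proof ends
with one naturality square. This uses only a part of the second orthogonality
condition, and that part is empty in dimension one. Hence dimension one becomes
a special case, no preliminary theory of $\D$-reflexive complexes is required,
and the assumption of enough projectives disappears.

The ingredients have precedents. Filtering a module by dualizing the
truncations of its dual is the construction of the Sato--Kashiwara filtration
for modules over differential operators (see \cite[\S 2.4]{Ka} and
\cite[\S 5]{KT}). In dimension one it gives the triangle used in
\cite[Theorem~4.3]{MT}, whose cohomology sequence goes back to \cite{T}.
Testing the unit on a truncation triangle is the idea behind
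\cite[Proposition~3.5, Lemma~3.8]{MT}, and the range of degrees in our
condition (b) already occurs in that lemma. Our square also extends the
familiar argument that $\Phi A$ is reflexive as soon as $A\to\Psi\Phi A$ is
epic. For the dualities in a single degree, see also the categorical treatment
of Celikbas and Holm \cite{CH}.

The first section fixes the hypotheses and lists the standard facts we use. The
second contains the main argument (Theorem~\ref{thm:n}) and the resulting
Cotilting Theorem, with a proof that its classes are the largest possible
(Corollary~\ref{cor:n}). The third specializes to dimension one
(Theorem~\ref{thm:one}, Corollary~\ref{cor:one}). No result of \cite{MT} is
used in the proofs.

Our references for derived categories are \cite{H, K}.

\section{Preliminaries}

Let $\Phi:\A\to\B$ and $\Psi:\B\to\A$ be additive contravariant functors
between abelian categories, adjoint on the right, with units
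$\eta:1\to\Psi\Phi$ and $\xi:1\to\Phi\Psi$. We suppose that their right derived
functors exist, and write
\[
F=\R\Phi,\qquad G=\R\Psi,\qquad R^i\Phi=H^iF,\qquad R^i\Psi=H^iG.
\]
Objects are identified with complexes having cohomology only in degree zero. An
object $L$ of $\A$ is \emph{$\Phi$-acyclic} if $R^i\Phi L=0$ for $i\neq0$, and
\emph{$\Psi$-$\Phi$-acyclic} if moreover $\Phi L$ is $\Psi$-acyclic. Throughout
we assume that
\begin{itemize}
\item each object of $\A$ is a quotient of a $\Psi$-$\Phi$-acyclic object, and
each object of $\B$ is a quotient of a $\Phi$-$\Psi$-acyclic object;
\item $\Phi$ and $\Psi$ have cohomological dimension at most $n$, that is,
$R^i\Phi$ and $R^i\Psi$ vanish on $\A$ and $\B$ for $i>n$.
\end{itemize}
For $n=1$ these are the hypotheses of \cite[\S4]{MT}. In \cite[\S5]{MT} the
acyclic objects in the first condition are required to be the projectives. The
situation is symmetric, so each statement about $\A$ has a counterpart for
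$\B$.

We take the following from the general theory. Since the cohomological
dimensions are finite, $F$ and $G$ are computed termwise on any complex of
acyclic objects \cite[Ch.~I, Corollary~5.3]{H}. In particular $R^0\Phi=\Phi$ and
$R^i\Phi=0$ for $i<0$ on $\A$. The functors $F$ and $G$ restrict to the bounded
derived categories, where we work from now on. They are triangle functors
adjoint on the right \cite[Lemma~13.6]{K}: there are units $\hat\eta:1\to GF$
and $\hat\xi:1\to FG$, compatible with shifts, such that
\begin{equation}\label{eq:adj}
F(\hat\eta_X)\circ\hat\xi_{FX}=1_{FX},\qquad
G(\hat\xi_Y)\circ\hat\eta_{GY}=1_{GY}.
\end{equation}
By construction, $\hat\eta_L=\eta_L$ when $L$ is $\Psi$-$\Phi$-acyclic. A
complex is \emph{$\D$-reflexive} if its unit is an isomorphism.

We denote by $\sigma_{\leq j}$ and $\sigma_{\geq j}$ the canonical truncations,
which keep the cohomology in the indicated degrees. Three immediate facts will
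be used.
\begin{enumerate}
\item[(P1)] Shifts, $F$ and $G$ preserve $\D$-reflexivity, the last two by
\eqref{eq:adj}. If two vertices of a triangle are $\D$-reflexive, so is the
third, by the five lemma. This applies in particular to short exact sequences.
\item[(P2)] If $H^i(Y)=0$ for $i>j$, then $H^i(FGY)=0$ for $i>j$; the same
holds for $GF$. Indeed, $Y$ has a resolution $Q$ by $\Phi$-$\Psi$-acyclic
objects in degrees $\leq j$, and $FGY\cong\Phi\Psi Q$.
\item[(P3)] If $H^k\bigl(G(H^l(Y)[-l])\bigr)=R^{k+l}\Psi(H^lY)$ is zero for all
$l$, then $H^k(GY)=0$. Indeed, $Y$ is built from the complexes $H^l(Y)[-l]$ by
finitely many truncation triangles.
\end{enumerate}

\section{The case of dimension $n$}

Consider the following conditions on an object $A$ of $\A$:
\begin{enumerate}
\item[(a)] $R^i\Psi R^j\Phi A=0$ for $i\neq j$;
\item[(b)] $R^i\Phi R^j\Psi R^j\Phi A=0$ for $i\leq j-2$.
\end{enumerate}
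The next theorem contains \cite[Theorem~5.4]{MT}, where the vanishing in (b) is
assumed for all $i\neq j$.

\begin{thm}\label{thm:n}
An object $A$ satisfying \textup{(a)} and \textup{(b)} is $\D$-reflexive if and
only if
\begin{enumerate}
\item $R^j\Phi A$ is $\D$-reflexive for $0\leq j\leq n$;
\item $A$ has a filtration $0=A_{n+1}\leq A_n\leq\dots\leq A_0=A$ with
$A_j/A_{j+1}\cong R^j\Psi R^j\Phi A$.
\end{enumerate}
When this happens, the factors of the filtration are $\D$-reflexive, and the
vanishing in \textup{(b)} holds for all $i\neq j$.
\end{thm}

\begin{proof}
Put $X=FA$, $B_j=H^j(X)$ and $E_j=R^j\Psi B_j$. Condition (a) says that
\begin{equation}\label{eq:GB}
G(B_j[-j])\cong E_j.
\end{equation}
If (1) holds, then $E_j$ is $\D$-reflexive by (P1), and
\begin{equation}\label{eq:FE}
FE_j\cong FG(B_j[-j])\cong B_j[-j].
\end{equation}
Thus (1) implies the last assertion. If (2) holds as well, then $A$ is an
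iterated extension of the $E_j$, so it is $\D$-reflexive.

Conversely, let $A$ be $\D$-reflexive, so that $X$ is $\D$-reflexive too. Set
\[
A_j=G(\sigma_{\geq j}X).
\]
By \eqref{eq:GB}, the functor $G$ turns the truncation triangle
$B_j[-j]\to\sigma_{\geq j}X\to\sigma_{\geq j+1}X\to$ into a triangle
\begin{equation}\label{eq:filt}
A_{j+1}\to A_j\to E_j\to A_{j+1}[1].
\end{equation}
Starting from $A_{n+1}=0$, we see that every $A_j$ lies in $\A$ and that these
triangles are short exact sequences. Since $A_0=GFA\cong A$, this proves (2).

Now fix $0\leq j\leq n$ and put $Y=\sigma_{\leq j}X$. The functor $FG$ turns
$Y\to X\to\sigma_{\geq j+1}X\to$ into a triangle $FGY\to FGX\to FA_{j+1}\to$.
For $i\leq j$ we obtain a commutative diagram with exact lower row
\[
\begin{CD}
 @. H^i(Y) @>{\cong}>> H^i(X)\\
@. @V{H^i(\hat\xi_Y)}VV @V{\cong}V{H^i(\hat\xi_X)}V\\
R^{i-1}\Phi A_{j+1} @>>> H^i(FGY) @>{u}>> H^i(FGX).
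\end{CD}
\]
The square shows that $u$ is epic. The object $A_{j+1}$ is filtered by the
$E_k$ with $k\geq j+1$. For these $k$ we have $i-1\leq k-2$, so (b) gives
$R^{i-1}\Phi A_{j+1}=0$. Hence $u$ is an isomorphism, and so is
$H^i(\hat\xi_Y)$. For $i>j$ both $H^i(Y)$ and $H^i(FGY)$ vanish, by (P2).
Therefore every $\sigma_{\leq j}X$ is $\D$-reflexive, and (1) follows from the
triangles $\sigma_{\leq j-1}X\to\sigma_{\leq j}X\to B_j[-j]\to$.
\end{proof}

To speak of the largest classes for which a Cotilting Theorem holds, we turn
the conclusions of \cite[Corollary~5.5]{MT} into a definition.

\begin{de}
Let $\C_\A\subseteq\A$ and $\C_\B\subseteq\B$ be full subcategories closed
under isomorphisms, and put
\[
\C_\A^i=\C_\A\cap\bigcap_{j\neq i}\Ker R^j\Phi,\qquad
\C_\B^i=\C_\B\cap\bigcap_{j\neq i}\Ker R^j\Psi.
\]
The \emph{Cotilting Theorem holds} for $(\C_\A,\C_\B)$ if, for $0\leq i\leq n$,
\begin{enumerate}
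\item[(C1)] $R^i\Phi$ maps $\C_\A$ to $\C_\B^i$, and $R^i\Psi$ maps $\C_\B$ to
$\C_\A^i$;
\item[(C2)] each object of $\C_\A$ has a filtration as in
Theorem~\ref{thm:n}(2), and symmetrically for $\C_\B$;
\item[(C3)] $R^i\Phi$ and $R^i\Psi$ are mutually inverse dualities between
$\C_\A^i$ and $\C_\B^i$.
\end{enumerate}
\end{de}

Let $\oD_\A$ be the class of $\D$-reflexive objects of $\A$ satisfying (a) and
(b), and define $\oD_\B$ symmetrically. By the last assertion of
Theorem~\ref{thm:n}, these are the classes of \cite[Corollary~5.5]{MT}.

\begin{cor}\label{cor:n}
The Cotilting Theorem holds for $(\oD_\A,\oD_\B)$. If it holds for
$(\C_\A,\C_\B)$, then $\C_\A\subseteq\oD_\A$ and $\C_\B\subseteq\oD_\B$.
\end{cor}

\begin{proof}
Let $A\in\oD_\A$. By Theorem~\ref{thm:n}, it has the filtration required in
(C2), and $B_i=R^i\Phi A$ is $\D$-reflexive. By \eqref{eq:GB} and
\eqref{eq:FE}, the $i$-th derived functors interchange $B_i$ and $E_i$, while
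all the others vanish on them. So $B_i\in\oD_\B^{\,i}$, which is (C1).

For any pair satisfying (C1) and any $A\in\C_\A^i$ there are natural
isomorphisms
\begin{equation}\label{eq:pure}
FA\cong (R^i\Phi A)[-i],\qquad GFA\cong R^i\Psi R^i\Phi A\in\C_\A^i.
\end{equation}
Hence the units $\hat\eta$ and $\hat\xi$ give (C3) for $(\oD_\A,\oD_\B)$.

Suppose now that $(\C_\A,\C_\B)$ satisfies (C1)--(C3), and let
$A,A'\in\C_\A^i$. Composition with $\hat\eta_A$, the adjunction and
\eqref{eq:pure} give maps
\[
\Hom(A',A)\to\Hom(A',GFA)\cong\Hom(FA,FA')\cong\Hom(R^i\Phi A,R^i\Phi A').
\]
By \eqref{eq:adj} their composite is $f\mapsto R^i\Phi f$, which is bijective
by (C3). Yoneda's lemma in $\C_\A^i$ shows that $\hat\eta_A$ is invertible.
Finally, an arbitrary object of $\C_\A$ satisfies (a) and (b) by (C1), and it
is filtered by objects of the classes $\C_\A^i$ by (C1) and (C2). It is
therefore $\D$-reflexive, and lies in $\oD_\A$.
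\end{proof}

\begin{EX}
For $n\geq2$ the class $\oD_\A$ may omit some $\D$-reflexive objects (compare
\cite[Example~5.6]{MT}). Let $(S,\mathfrak m,k)$ be a regular local ring of
dimension two, and take $\Phi=\Psi=\Hom_S(-,S)$ on finitely generated modules.
All these modules have finite free resolutions, so they are $\D$-reflexive. But
$\Ext^2_S(\Ext^1_S(\mathfrak m,S),S)\cong k$, so $\mathfrak m$ violates (a).
\end{EX}

\section{The case of dimension one}

Here both conditions of the previous section are automatic.

\begin{lemma}\label{lemma:orth}
If $\Psi$ has cohomological dimension at most one, then every $\D$-reflexive
object $A$ of $\A$ satisfies \textup{(a)} and \textup{(b)}.
\end{lemma}

\begin{proof}
Condition (b) holds because $i\leq j-2$ forces $i<0$ or $j\geq2$. For (a), let
$X=FA$, $i\in\{0,1\}$ and $k=i-j\neq0$. The truncation triangles give exact
sequences
\begin{gather*}
H^{k-1}(G\sigma_{\leq j-1}X)\to H^k(G\sigma_{\geq j}X)\to H^k(GX),\\
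H^k(G\sigma_{\geq j}X)\to R^i\Psi R^j\Phi A\to H^{k+1}(G\sigma_{\geq j+1}X).
\end{gather*}
The first and the last of these six terms vanish by (P3), since $k-1+l<0$ for
$l\leq j-1$, and $k+1+l>1$ for $l\geq j+1$. As $H^k(GX)\cong H^k(A)=0$, we get
$R^i\Psi R^j\Phi A=0$.
\end{proof}

The following theorem contains \cite[Theorems~4.3 and~5.2]{MT}.

\begin{thm}\label{thm:one}
Let $\Psi$ have cohomological dimension at most one. Then $A\in\A$ is
$\D$-reflexive if and only if
\begin{enumerate}
\item $\Phi A$ and $R^1\Phi A$ are $\D$-reflexive;
\item $R^i\Psi R^j\Phi A=0$ for $i\neq j$;
\item there is an exact sequence
$0\to R^1\Psi R^1\Phi A\to A\to\Psi\Phi A\to0$.
\end{enumerate}
When this happens, $R^j\Phi A=0$ for $j\geq2$, and in \textup{(3)} one can take
the natural maps
\[
\gamma_A=H^0(\hat\eta_A)^{-1}\circ H^0(G\pi_A)\qquad\text{and}\qquad\eta_A,
\]
where $\pi_A:FA\to\sigma_{\geq1}FA$ is the canonical morphism.
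\end{thm}

\begin{proof}
By (2), the end terms in (3) are $G((R^1\Phi A)[-1])$ and $G(\Phi A)$. So
(1)--(3) and (P1) imply that $A$ is $\D$-reflexive.

Conversely, let $A$ be $\D$-reflexive. Lemma~\ref{lemma:orth} and
Theorem~\ref{thm:n} give (1)--(3). For $j\geq2$ they also show that $R^j\Phi A$
is $\D$-reflexive and annihilated by $G$; so it is zero.

It remains to name the maps. The sequence (3) is \eqref{eq:filt} for $j=0$,
with $GFA$ identified with $A$ through $\hat\eta_A$. Its maps are thus
$\gamma_A$ and $\alpha_A=H^0(G\iota_A\circ\hat\eta_A)$, where
$\iota_A:\Phi A\to FA$ is canonical. We check that $\alpha_A=\eta_A$ on an
acyclic cover, as in \cite[Proposition~2.3]{MT}. The formula for $\alpha$
defines a natural transformation $1\to\Psi\Phi$ on all of $\A$. Let $p:L\to A$
be an epimorphism with $L$ a $\Psi$-$\Phi$-acyclic object. Then
$\alpha_L=\eta_L$, whence
$\alpha_A\circ p=\Psi\Phi(p)\circ\eta_L=\eta_A\circ p$, and $\alpha_A=\eta_A$.
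\end{proof}

We conclude with \cite[Corollary~4.4]{MT}. Let $\D_\A$ and $\D_\B$ be the
classes of all $\D$-reflexive objects. For $n=1$, the classes
$\D_\A^0=\D_\A\cap\Ker R^1\Phi$ and $\D_\A^1=\D_\A\cap\Ker\Phi$ are those
denoted there by $\mathcal F_\A$ and $\mathcal T_\A$.

\begin{cor}\label{cor:one}
Let $n=1$. Then $(\D_\A,\D_\B)$ is the largest pair for which the Cotilting
Theorem holds, and the filtrations are given by the natural exact sequences of
Theorem~\ref{thm:one}. Both classes are exact abelian subcategories.
\end{cor}

\begin{proof}
By Lemma~\ref{lemma:orth} we have $\D_\A=\oD_\A$ and $\D_\B=\oD_\B$. So the
first assertion follows from Corollary~\ref{cor:n} and Theorem~\ref{thm:one}.

For the second, by (P1) it suffices to show that the image $I$ of a morphism
$f:A\to A'$ in $\D_\A$ is $\D$-reflexive. By (P2) and (P3), the functor $T=GF$
sends objects of $\A$ to complexes with cohomology in degrees $-1$ and $0$
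only. The exact sequence
\[
0=H^{-2}(T\Coker f)\to H^{-1}(TI)\to H^{-1}(TA')=0
\]
gives $H^{-1}(TI)=0$. The map $H^0(\hat\eta_I)$ is monic, because the
monomorphism $I\to A'\cong H^0(TA')$ factors through it. It is epic, because
$A\cong H^0(TA)\to H^0(TI)$ factors through it and has cokernel contained in
$H^1(T\Ker f)=0$.
\end{proof}

\begin{thebibliography}{MT1}

\bibitem[CH]{CH} O.~Celikbas and H.~Holm, \emph{Equivalences from tilting
theory and commutative algebra from the adjoint functor point of view},
arXiv:1703.06685.

\bibitem[CbF]{CbF} R.~R.~Colby and K.~R.~Fuller, \emph{Equivalence and Duality
for Module Categories}, Cambridge Tracts in Math. 161, Cambridge University
Press, 2004.

\bibitem[H]{H} R.~Hartshorne, \emph{Residues and Duality}, Lecture Notes in
Math. 20, Springer, 1966.

\bibitem[Ka]{Ka} M.~Kashiwara, \emph{$D$-modules and Microlocal Calculus},
Transl. Math. Monogr. 217, American Mathematical Society, 2003.

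\bibitem[K]{K} B.~Keller, \emph{Derived categories and their uses}, Handbook of
Algebra, Vol.~1, North-Holland, 1996, 671--701.

\bibitem[KT]{KT} C.~Koppensteiner and M.~Talpo, \emph{Holonomic and perverse
logarithmic D-modules}, arXiv:1802.00732.

\bibitem[MM]{MM} F.~Mantese and L.~Martini, \emph{Cotilting duality for
artinian rings}, arXiv:2502.20901.

\bibitem[MT]{MT} F.~Mantese and A.~Tonolo, \emph{Reflexivity in derived
categories}, Forum Math. 22 (2010), 1161--1191; arXiv:0705.2537.

\bibitem[MT1]{MT1} F.~Mantese and A.~Tonolo, \emph{Derived dualities induced by
a 1-cotilting bimodule}, arXiv:1306.3802.

\bibitem[M]{M} Y.~Miyashita, \emph{Tilting modules of finite projective
dimension}, Math. Z. 193 (1986), 113--146.

\bibitem[T]{T} A.~Tonolo, \emph{Generalizing Morita duality: a homological
approach}, J. Algebra 232 (2000), 282--298.

\bibitem[T1]{T1} A.~Tonolo, \emph{Sequentially reflexive modules}, Comm.
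Algebra 32 (2004).

\end{thebibliography}

\end{document}
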